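\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\DeclareMathOperator{\tS}{S}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cb}{Cb}
\DeclareMathOperator{\med}{med}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}%
  \lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\newcommand{\ind}{\mathop{\mathpalette\Ind{}}}

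\title{Local stability in continuous logic from a single lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{continuous logic, local stability, definable types, non-forking extensions}
\subjclass[2020]{03C45, 03C66}

\begin{document}

\begin{abstract}
  We give a short proof of the local stability theorem of Ben Yaacov and
  Usvyatsov for continuous first order logic.
  Definability of types, symmetry and the existence of non-forking
  extensions all come from one elementary approximation lemma, with no
  ranks and no functional analysis.
  We conclude with independence in a stable theory.
\end{abstract}

\maketitle

\section*{Introduction}

When a piece of classical model theory is carried over to metric
structures, its proofs usually travel with it and pick up an $\eps$ on the
way.
The cost is small, except where the classical proof counts something.
Finite sets then become compact sets, one rank becomes a family of ranks,
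and some machinery is needed to keep track of them.

Local stability is a case in point.
It was developed for continuous logic by Ben Yaacov and Usvyatsov
\cite{BU}, whose main result may be summarised as follows.
A formula $\varphi$ is stable if and only if $\varphi$-types over models
are definable, if and only if there are few of them.
In this case the definitions are uniform and symmetric.
Moreover, a $\varphi$-type over a set $A$ extends to each model containing
$A$ by a type definable over $\acl(A)$, and does so uniquely if $A$ is
algebraically closed.
When all formulae are stable, these extensions give a notion of
independence with the familiar properties.
These are Propositions~7.6, 7.7 and 7.15--7.17 and Theorems~8.5 and~8.11
of \cite{BU}.
We prove all of them under the same hypotheses, and obtain Theorem~B.4 of
that paper along the way.
The foundational part of \cite{BU}, which compares continuous logic with
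other frameworks, is not our subject.

The original proof has four separate parts.
Definability is a combinatorial argument with median values.
Existence requires a Cantor--Bendixson analysis of topometric spaces, whose
ranks are bounded by building a tree and counting types.
Symmetry uses a chain of models, and the passage to complete types uses a
gluing construction.
Ben Yaacov later removed the gluing, keeping the ranks \cite{Ben10}, and
deduced definability from Grothendieck's weak compactness criterion and
Mazur's lemma \cite{Ben14,Gro}.
Ben Yaacov and Ibarluc\'ia \cite{BI} prove definability and symmetry without
Grothendieck's theorem, by a reduction to countable sets, integration and
Mazur's lemma, and obtain invariant affine types from the Ryll-Nardzewski
theorem.

Here the combinatorics of stability is confined to Lemma~\ref{lem:Main}.
It says that, on a suitable open piece of any set $X$ of types, all types
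are approximated by max--min combinations of \emph{the same} finitely many
instances of $\varphi$.
The proof is one greedy construction followed by Ramsey's theorem.
Taking $X$ to be a point gives definability.
Choosing the instances close to that point gives symmetry.
Taking $X$ to be a minimal closed invariant set gives existence, for all
stable formulae at once.

Most of the ingredients have a history.
Choosing the two sequences of a ladder in alternation goes back to
Grothendieck \cite{Gro} (see also \cite{Pil17}), and pairs of parameters
are used for this purpose in \cite[Lemma~B.2]{BU}.
The step from two-point approximation to uniform approximation is that of
the lattice Stone--Weierstrass theorem.
Max--min definitions are classical, and Barbina, Camerlo and Zambella
\cite{BCZ} obtain them in a real-valued setting by two successive
constructions.
Covering a minimal set by translates of a small open set is a standard
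device for weakly almost periodic flows, where the open set is usually
supplied by Namioka's theorem \cite{Nam,EN,Meg}.
Minimal flows are used for stable functions on groups in \cite{CP}, and for
forking in NIP theories in \cite{PS}.
What we have not seen elsewhere is the greedy construction run inside a
shrinking open set, so that the argument for definability does the work of
the ranks as well.
The remaining steps (counting cuts, deriving uniqueness from symmetry, and
checking the axioms of independence) follow the usual lines
\cite{Pil96,BU}, and are written out in full.

\medskip

Section~\ref{sec:Types} fixes the terminology.

Section~\ref{sec:Approx} contains the lemma and its three applications.

Section~\ref{sec:Local} deduces local stability.

Section~\ref{sec:Global} deduces the global theory.

Appendix~\ref{apx:Median}, on which nothing else depends, shows that the
definitions may also be given the median form they have in \cite{BU}.

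\section{Local types and their definitions}
\label{sec:Types}

We fix a continuous theory $T$, not necessarily complete, in a signature
$\cL$, and put $|T| = |\cL| + \aleph_0$.
Formulae take values in $[0,1]$, the letters $x,y$ denote finite tuples of
variables, and ``$a \in M$'' means that $a$ is a tuple of the appropriate
sorts.
Each model $M$ is an elementary substructure of a monster model $\fM$,
possibly $\fM$ itself.
Sets of parameters $A,B,\ldots$ are small, and types over $\fM$ are called
\emph{global}.
We write $\|\cdot\|$ for density character, rounded up to $\aleph_0$.

Besides the compactness and L\"owenheim--Skolem theorems, we use only the
following textbook facts \cite{BBHU}, none of which involves stability.

\begin{fct}
  \label{fct:Basic}
  \begin{enumerate}
  \item The space $\tS_x(A)$ is compact and Hausdorff.
    The continuous functions $\tS_x(A) \to [0,1]$, called \emph{definable
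    predicates over $A$}, are the uniform limits of formulae over $A$.
    A definable predicate over $\fM$ is over $A$ if and only if it is
    invariant under $\Aut(\fM/A)$.
  \item If $M$ is a model, the types realised in $M$ are dense in
    $\tS_x(M)$.
  \item An element belongs to $\acl(A)$ if and only if its orbit under
    $\Aut(\fM/A)$ is totally bounded, and it is then algebraic over a
    countable subset of $A$.
    We have $\acl(\acl(A)) = \acl(A)$, and each model containing $A$
    contains $\acl(A)$.
  \item Given an infinite sequence and a linear order $J$, some elementary
    extension contains an indiscernible sequence indexed by $J$ whose
    increasing tuples satisfy every condition that holds of all increasing
    tuples of the given sequence.
  \end{enumerate}
\end{fct}

We identify $a \in M$ with its type in $\tS_x(M)$, and write $\psi(p)$ for
the value of a predicate $\psi$ at a type $p$.
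Given a formula $\varphi(x,y)$, let $\tilde\varphi(y,x) = \varphi(x,y)$, and
for $p,p' \in \tS_x(M)$ let
\[
  \partial_\varphi(p,p') = \sup_{b \in M} |\varphi(p,b) - \varphi(p',b)|.
\]

\begin{dfn}
  The space $\tS_\varphi(M)$ of \emph{$\varphi$-types} over $M$ is the
  quotient of $\tS_x(M)$ by $\partial_\varphi = 0$.
  Its density character is computed in the metric $\partial_\varphi$.
  A \emph{$\varphi$-predicate over $M$} is a uniform limit of continuous
  combinations of instances $\varphi(x,b)$, $b \in M$.
  A \emph{$\varphi$-predicate over $A$} is a $\varphi$-predicate over $\fM$
  which is invariant under $\Aut(\fM/A)$.
  The $\varphi$-type over $A$ of a global type is the list of values it gives
  to these predicates, and $\tS_\varphi(A)$ is the set of all such lists.
\end{dfn}

If $A \subseteq M$, then a $\varphi$-predicate $\psi$ over $A$ is also one
over $M$, so the restriction $\tS_\varphi(M) \to \tS_\varphi(A)$ makes sense.
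Indeed, if $\sup_x |\psi(x) - \chi(x,\bar b)| < \eps$ for a combination
$\chi$ of instances with parameters $\bar b \in \fM$, then by elementarity
such $\bar b$ can be found in $M$.

\begin{dfn}
  A \emph{$\varphi$-definition} of $p \in \tS_x(M)$, or of its
  $\varphi$-type, is a definable predicate $d_p\varphi(y)$ over $M$ such that
  $d_p\varphi(b) = \varphi(p,b)$ for all $b \in M$.
  There is at most one, by density of the realised types.
  The $\varphi$-type is \emph{definable} (\emph{over $A$}) if $d_p\varphi$
  exists (and is over $A$).
  The type $p$ is definable (over $A$) if this holds for every $\varphi$.
\end{dfn}

\begin{dfn}
  The formula $\varphi$ is \emph{$\eps$-stable in $M$} if $M$ contains no
  sequence $(a_i,b_i)_{i<\omega}$ such that
  $|\varphi(a_i,b_j) - \varphi(a_j,b_i)| \geq \eps$ whenever $i<j$.
  It is \emph{stable in $M$} if this holds for all $\eps > 0$, and
  \emph{($\eps$-)stable} if it is so in all models of $T$.
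\end{dfn}

Each of these properties passes from $\varphi$ to $\tilde\varphi$.

\section{Approximation inside a model}
\label{sec:Approx}

Throughout this section $\varphi(x,y)$ is a formula, possibly with
parameters in $M$, which is stable in $M$.
For a finite set $C$ of $x$-tuples in $M$, let $\Lambda(C)$ consist of all
predicates obtained from the $\varphi(a,y)$, $a \in C$, by taking maxima of
minima.
Notice that $\Lambda(C)$ is finite.

\begin{lem}
  \label{lem:Main}
  Let $W \subseteq \tS_x(M)$ be open, $\emptyset \neq X \subseteq W$ and
  $\eps > 0$.
  Then there are an open set $U$ meeting $X$ and a finite set
  $C \subseteq M \cap W$ such that for each $p \in X \cap U$, some
  $\theta \in \Lambda(C)$ satisfies
  \[
    |\varphi(p,b) - \theta(b)| \leq \eps \qquad \text{for all } b \in M.
  \]
  If $\varphi$ has no parameters and is stable in all models of $T$, we may
  require that $|C| \leq N(\varphi,\eps)$, a bound independent of $M$, $W$
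  and $X$.
\end{lem}
\begin{proof}
  For a pair $\bar b = (b^0,b^1)$ in $M$, put
  $\delta_{\bar b}(p,p') = \max_{t<2} |\varphi(p,b^t) - \varphi(p',b^t)|$.
  We first find $U$ and $C$ such that
  \begin{equation}
    \label{eq:TwoPoint}
    \text{for all $p \in X \cap U$ and all $\bar b$ there is $a \in C$ with }
    \delta_{\bar b}(a,p) \leq \eps.
  \end{equation}
  Start with $U_0 = W$.
  Suppose we have an open set $U_n$ meeting $X$, and $a_i$ for $i<n$.
  If \eqref{eq:TwoPoint} holds for $U_n$ and $\{a_i : i<n\}$, stop.
  Otherwise there is a pair $\bar b_n$ such that the open set
  \[
    U_{n+1} = \{p \in U_n : \delta_{\bar b_n}(a_i,p) > \eps
    \text{ for all } i<n\}
  \]
  meets $X$, and by density we may choose $a_n \in M \cap U_{n+1}$.
  The resulting sequence satisfies
  \begin{equation}
    \label{eq:Ladder}
    \delta_{\bar b_j}(a_i,a_k) \geq \eps \qquad \text{for } i<j<k.
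  \end{equation}

  No such sequence is infinite.
  Otherwise, by Ramsey's theorem, we may assume that each of the four
  numbers $\varphi(a_i,b_j^t)$, $\varphi(a_j,b_i^t)$ ($t<2$) varies by at
  most $\eps/4$ as $i<j$ vary.
  Choose $t$ with $|\varphi(a_0,b_1^t) - \varphi(a_2,b_1^t)| \geq \eps$.
  Then $|\varphi(a_i,b_j^t) - \varphi(a_j,b_i^t)| \geq \eps/2$ for all $i<j$,
  contradicting stability.
  So the construction stops.
  If $\varphi$ is stable in all models of $T$, then by compactness the
  lengths of the sequences satisfying \eqref{eq:Ladder} have a common bound
  $N(\varphi,\eps)$.

  Now fix $p \in X \cap U$, and let
  \[
    C_b = \{a \in C : \varphi(a,b) \geq \varphi(p,b) - \eps\},
    \qquad
    \theta(y) = \max_{b \in M}\, \min_{a \in C_b} \varphi(a,y).
  \]
  By \eqref{eq:TwoPoint} the sets $C_b$ are non-empty, and there are only
  finitely many of them, so $\theta \in \Lambda(C)$.
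  Let $b' \in M$.
  The term $b = b'$ shows that $\theta(b') \geq \varphi(p,b') - \eps$.
  For any $b$, applying \eqref{eq:TwoPoint} to $(b,b')$ gives $a \in C_b$
  with $\varphi(a,b') \leq \varphi(p,b') + \eps$.
  Hence $\theta(b') \leq \varphi(p,b') + \eps$.
\end{proof}

\begin{prp}[Definability]
  \label{prp:Def}
  Each $p \in \tS_x(M)$ has a $\varphi$-definition, which is a uniform limit
  of max--min combinations of instances $\varphi(a,y)$, $a \in M$.
  In particular, $d_p\varphi$ is a $\tilde\varphi$-predicate over $M$, and
  $\|\tS_\varphi(M)\| \leq \|M\|$.
\end{prp}
\begin{proof}
  Apply the lemma with $X = \{p\}$ and $\eps \to 0$.
  The predicates $\theta$ converge uniformly on $M$, and so, by density, on
  $\tS_y(M)$.
  As $\varphi$ is uniformly continuous, their parameters may be taken in a
  fixed dense subset of $M$, whence the last assertion.
\end{proof}

\begin{prp}[Symmetry]
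  \label{prp:Sym}
  If $p \in \tS_x(M)$ and $q \in \tS_y(M)$, then
  $d_p\varphi(q) = d_q\tilde\varphi(p)$.
\end{prp}
\begin{proof}
  Let $r = d_q\tilde\varphi(p)$, and apply the lemma with $X = \{p\}$ and
  $W = \{p' : |d_q\tilde\varphi(p') - r| < \eps\}$.
  We have $|d_p\varphi - \theta| \leq \eps$ on $M$, and therefore at $q$.
  But $\theta(q)$ is one of the numbers
  $\varphi(a,q) = d_q\tilde\varphi(a)$ with $a \in C \subseteq W$.
  Thus $|d_p\varphi(q) - r| \leq 2\eps$, and $\eps$ is arbitrary.
\end{proof}

\begin{prp}[Minimal sets]
  \label{prp:Min}
  Let $G \leq \Aut(M)$ fix the parameters of $\varphi$, and let $X$ be
  minimal among the non-empty closed $G$-invariant subsets of $\tS_x(M)$.
  Then $X$ is totally bounded for $\partial_\varphi$.
\end{prp}
\begin{proof}
  Apply the lemma to $X$, with $W = \tS_x(M)$.
  Since $\Lambda(C)$ is finite, $X \cap U$ is a finite union of sets of
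  diameter at most $2\eps$.
  The set $X \setminus \bigcup_{g \in G} gU$ is closed, invariant and
  different from $X$, so it is empty.
  By compactness, finitely many translates of $X \cap U$ cover $X$, and $G$
  acts by isometries.
\end{proof}

\section{Local stability}
\label{sec:Local}

From here on, formulae have no parameters unless we say otherwise.

\begin{thm}
  \label{thm:Count}
  For a formula $\varphi(x,y)$, the following conditions are equivalent:
  \begin{enumerate}
  \item $\varphi$ is stable.
  \item All $\varphi$-types over models of $T$ are definable.
  \item $\|\tS_\varphi(M)\| \leq \|M\|$ for all models $M$ of $T$.
  \item For some $\lambda \geq |T|$, all models $M$ with
    $\|M\| \leq \lambda$ satisfy $\|\tS_\varphi(M)\| \leq \lambda$.
  \end{enumerate}
\end{thm}
\begin{proof}
  By Proposition~\ref{prp:Def}, (i) implies (ii) and (iii).
  Clearly (iii) implies (iv).
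  So does (ii), since the formulae with parameters in a dense subset of $M$
  are uniformly dense among the definable predicates over $M$.

  Finally, assume that $\varphi$ is not $\eps$-stable, and let
  $\lambda \geq |T|$.
  Let $\mu \leq \lambda$ be the least cardinal with $2^\mu > \lambda$, order
  $J = \mathbb{Q}^\mu$ lexicographically, and let $I \subseteq J$ consist of
  the eventually zero sequences.
  Then $|I| \leq \lambda < |J|$, and a point of $I$ lies strictly between any
  two points of $J$.
  Fact~\ref{fct:Basic}(iv) gives $(a_j,b_j)_{j \in J}$ and $r,s$ such that
  $|r-s| \geq \eps$, and $\varphi(a_i,b_j) = r$, $\varphi(a_j,b_i) = s$
  whenever $i<j$.
  Take an elementary submodel $M$ containing $\{b_i : i \in I\}$ with
  $\|M\| \leq \lambda$.
  The $\varphi$-types of the $a_j$ over $M$ are at distance at least $\eps$
  from one another, so (iv) fails.
\end{proof}

To write definitions as instances of one predicate we use the \emph{forced
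limit} connective of \cite{BU}, in the following form.
For $t \in [0,1]^\omega$ let $t'_0 = t_0$, let $t'_{n+1}$ be the median of
$t'_n - 2^{-n}$, $t_{n+1}$ and $t'_n + 2^{-n}$, and let $F(t) = \lim t'_n$.
The convergence is uniform, so $F\colon [0,1]^\omega \to [0,1]$ is continuous
and increasing.
If $|t_n - s| \leq 2^{-n-1}$ for all $n$, then $t' = t$ and $F(t) = s$.
Thus the definition in Proposition~\ref{prp:Def} is an increasing continuous
function of countably many instances of $\tilde\varphi$, which is
\cite[Theorem~B.4]{BU}.

For a stable formula $\varphi$, let $N_n = N(\varphi,2^{-n-1})$ and
\[
  \theta_n(y,Z) = \max_{i < 2^{N_n}}\, \min_{j < N_n} \varphi(z^n_{ij},y),
  \qquad
  d\varphi(y,Z) = F\bigl( \theta_n(y,Z) : n<\omega \bigr),
\]
where $Z$ lists all the variables $z^n_{ij}$.

\begin{prp}
  \label{prp:Unif}
  If $\varphi$ is stable and $p \in \tS_x(M)$, then $d_p\varphi(y)$ is an
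  instance of $d\varphi(y,Z)$ with parameters in $M$.
\end{prp}
\begin{proof}
  If $|C| \leq N_n$, then each member of $\Lambda(C)$ is an instance of
  $\theta_n$, parameters being repeated if necessary.
  Apply Lemma~\ref{lem:Main} with $X = \{p\}$ and $\eps = 2^{-n-1}$, for
  each $n$.
\end{proof}

As in classical logic, the next statements need imaginaries, and we make the
same provision for them as \cite{BU}.

\begin{conv}
  For each stable $\varphi$, the signature contains the sort of canonical
  parameters for $d\varphi(y,Z)$.
  This is the completion of the set of instances of $d\varphi$ in the uniform
  metric, with a predicate for evaluating an instance at $y$.
  We write $\Cb_\varphi(p)$ for the element corresponding to $d_p\varphi$.
\end{conv}

Thus $d_p\varphi$ is over $\Cb_\varphi(p)$, the map $\Cb_\varphi$ commutes
with automorphisms, and the distance from $\Cb_\varphi(p)$ to
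$\Cb_\varphi(p')$ is $\partial_\varphi(p,p')$.
Nothing else about these sorts is used, so any other uniform choice of
$d\varphi$ would do.

\begin{prp}
  \label{prp:Ext}
  Let $P \subseteq \tS_x(\fM)$ be non-empty, closed and invariant under
  $G = \Aut(\fM/A)$.
  Then there is $p \in P$ such that $d_p\varphi$ is over $\acl(A)$ for every
  stable formula $\varphi(x,y)$.
\end{prp}
\begin{proof}
  By compactness and Zorn's lemma, $P$ contains a minimal non-empty closed
  invariant set $X$.
  Take any $p \in X$.
  For each stable $\varphi$, the orbit $Gp$ is totally bounded for
  $\partial_\varphi$ by Proposition~\ref{prp:Min}.
  So the orbit of $\Cb_\varphi(p)$ is totally bounded, and
  $\Cb_\varphi(p) \in \acl(A)$.
\end{proof}

\begin{thm}
  \label{thm:Local}
  Let $\varphi(x,y)$ be stable and $A \subseteq M \models T$.
  \begin{enumerate}
  \item Each $p \in \tS_\varphi(M)$ is defined by a $\tilde\varphi$-predicate
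    over $M$, which is an instance of $d\varphi$.
  \item $d_p\varphi(q) = d_q\tilde\varphi(p)$ for all $p \in \tS_\varphi(M)$
    and $q \in \tS_{\tilde\varphi}(M)$.
  \item Each $\varphi$-type over $A$ has an extension in $\tS_\varphi(M)$
    which is definable over $\acl(A)$.
  \item If $A = \acl(A)$, this extension is unique.
  \end{enumerate}
\end{thm}
\begin{proof}
  Items (i) and (ii) are Propositions~\ref{prp:Def}, \ref{prp:Unif}
  and~\ref{prp:Sym}.
  For (iii), apply Proposition~\ref{prp:Ext} to the set of global types
  extending the given $\varphi$-type, and restrict to $M$.

  For (iv), let $b \in M$.
  In the same way, choose $q \in \tS_y(M)$ extending $\tp(b/A)$ such that
  $d_q\tilde\varphi$ is over $A$.
  It is then a $\varphi$-predicate over $A$.
  For any $p \in \tS_\varphi(M)$ which is definable over $A$ we have
  \[
    \varphi(p,b) = d_p\varphi(b) = d_p\varphi(q) = d_q\tilde\varphi(p),
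  \]
  and the last value depends only on the restriction of $p$ to $A$.
\end{proof}

\section{Global stability and independence}
\label{sec:Global}

The theory $T$ is \emph{stable} if every formula is.
For infinite $\lambda$, it is \emph{$\lambda$-stable} if
$\|\tS_x(A)\| \leq \lambda$ for all $x$ and all $A$ with $|A| \leq \lambda$.
Here the distance between two types is the infimum of the distances between
their realisations.

\begin{thm}
  \label{thm:GlobalCount}
  The following conditions on $T$ are equivalent:
  \begin{enumerate}
  \item It is stable.
  \item Every type over a model of $T$ is definable.
  \item It is $\lambda$-stable whenever $\lambda^{|T|} = \lambda$.
  \item It is $\lambda$-stable for at least one $\lambda \geq |T|$.
  \end{enumerate}
\end{thm}
\begin{proof}
  Conditions (i) and (ii) are equivalent by Theorem~\ref{thm:Count}.
  Assume (ii), let $|A| \leq \lambda = \lambda^{|T|}$, and take a model
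  $M \supseteq A$ with $\|M\| \leq \lambda$.
  A type over $M$ is determined by $|T|$ definitions, each the limit of a
  sequence of formulae over a fixed dense subset of $M$.
  So there are at most $\lambda^{|T|} = \lambda$ types over $M$, and (iii)
  holds.
  Taking $\lambda = 2^{|T|}$ gives (iv).

  Assume (iv), and let $A$ be a dense subset of a model $M$, with
  $|A| \leq \lambda$.
  For each $\varphi$, the map from $\tS_x(A) = \tS_x(M)$ onto
  $\tS_\varphi(M)$ is uniformly continuous for the metrics, because $\varphi$
  is uniformly continuous.
  Hence $\|\tS_\varphi(M)\| \leq \lambda$, and $\varphi$ is stable by
  Theorem~\ref{thm:Count}.
\end{proof}

For the rest of the section $T$ is stable.
By Proposition~\ref{prp:Ext} and Theorem~\ref{thm:Local}(iv), both applied
over $\acl(A)$, the type $\tp(a/\acl(A))$ has exactly one global extension
definable over $\acl(A)$.
We denote it by $[a/A]$.

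\begin{dfn}
  We say that $a$ is \emph{independent} from $B$ over $A$, and write
  $a \ind_A B$, if $\tp(a/AB)$ has a global extension definable over
  $\acl(A)$.
\end{dfn}

In \cite{BU} one asks instead for an extension to $\acl(AB)$ whose
definitions are over $\acl(A)$.
This is the same condition, since the definitions of a type over $\acl(AB)$
are those of its unique global extension definable over $\acl(AB)$.

\begin{lem}
  \label{lem:Ind}
  The following are equivalent:
  \begin{enumerate}
  \item $a \ind_A B$.
  \item $[a/AB] = [a/A]$.
  \item $a$ realises the restriction of $[a/A]$ to $AB$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Clearly (ii) implies (iii), and (iii) implies (i).
  Let $p$ be a global type witnessing (i).
  Take $a'$ realising its restriction to $\acl(AB)$, and $g \in \Aut(\fM/AB)$
  with $ga' = a$.
  As $g$ permutes both $\acl(A)$ and $\acl(AB)$, the type $gp$ is definable
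  over $\acl(A)$ and extends $\tp(a/\acl(AB))$.
  By uniqueness it is equal to both $[a/A]$ and $[a/AB]$.
\end{proof}

\begin{thm}
  \label{thm:Global}
  In a stable theory, independence has the following properties.
  \begin{enumerate}
  \item \emph{Invariance} under automorphisms.
  \item \emph{Symmetry:} $a \ind_A b$ if and only if $b \ind_A a$.
  \item \emph{Transitivity:} $a \ind_A BC$ is equivalent to the conjunction
    of $a \ind_A B$ and $a \ind_{AB} C$.
  \item \emph{Existence:} given $a$, $A$ and $B$, some $a' \equiv_A a$
    satisfies $a' \ind_A B$.
  \item \emph{Finite character:} $a \ind_A B$ holds exactly when
    $a \ind_A b$ for each finite tuple $b$ from $B$.
  \item \emph{Local character:} given $a$ and $A$, we have $a \ind_{A_0} A$
    for some $A_0 \subseteq A$ of size at most $|T|$.
  \item \emph{Stationarity:} if $A = \acl(A)$, $a \equiv_A a'$, and both $a$
    and $a'$ are independent from $B$ over $A$, then $a \equiv_{AB} a'$.
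  \end{enumerate}
\end{thm}
\begin{proof}
  Invariance is built into the definition.
  For existence, let $a'$ realise the restriction of $[a/A]$ to $AB$.
  Finite character and stationarity follow at once from
  Lemma~\ref{lem:Ind}(iii).

  For symmetry, let $p = [a/A]$ and $q = [b/A]$, and let $\psi(x,y)$ be a
  formula with parameters in $A$.
  It is stable in $\fM$, and $d_p\psi$ and $d_q\tilde\psi$ are over
  $\acl(A)$.
  By Proposition~\ref{prp:Sym},
  \[
    \psi(p,b) = d_p\psi(b) = d_p\psi(q)
    = d_q\tilde\psi(p) = d_q\tilde\psi(a) = \psi(a,q).
  \]
  By Lemma~\ref{lem:Ind}(iii), each of $a \ind_A b$ and $b \ind_A a$ says
  that this common value is $\psi(a,b)$ for all such $\psi$.

  For transitivity we use Lemma~\ref{lem:Ind}(ii).
  If $[a/ABC] = [a/A]$, then this type extends $\tp(a/\acl(AB))$ and is
  definable over $\acl(AB)$, so it is also $[a/AB]$.
  The converse is immediate.

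  For local character, each of the $|T|$ definitions of $[a/A]$ involves
  countably many elements of $\acl(A)$, and each of these is algebraic over a
  countable subset of $A$.
  Let $A_0$ be the union of these subsets.
  Then $[a/A]$ witnesses that $a \ind_{A_0} A$.
\end{proof}

\appendix

\section{A remark on median values}
\label{apx:Median}

In \cite[Lemma~7.4]{BU}, following \cite{Pil96}, definitions are approximated
by medians of instances of $\tilde\varphi$.
The theorems above do not need this particular form.
For completeness we recover it, by running the argument given there inside a
shrinking open set.

Let $\varphi$ be $\eps$-stable.
There is $N$ such that no model of $T$ contains a sequence
$(a_i,b_i)_{i \leq N}$ with
\begin{equation}
  \label{eq:Median}
  |\varphi(a_i,b_j) - \varphi(a_k,b_j)| \geq \eps \qquad \text{for } i<j<k.
\end{equation}
Otherwise, compactness and Fact~\ref{fct:Basic}(iv) give an infinite
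indiscernible such sequence.
In it $\varphi(a_2,b_1) = \varphi(a_1,b_0)$, so it contradicts
$\eps$-stability.

\begin{prp}
  Let $M \models T$ and $\emptyset \neq X \subseteq \tS_x(M)$.
  There are an open set $U$ meeting $X$ and $a_0,\ldots,a_{2N-2} \in M$ such
  that
  \[
    \bigl| \varphi(p,b) - \med\bigl( \varphi(a_i,b) : i \leq 2N-2 \bigr) \bigr|
    \leq \eps
    \qquad \text{for all } p \in X \cap U,\ b \in M.
  \]
\end{prp}
\begin{proof}
  We choose decreasing open sets $U_n$ meeting $X$, starting with
  $U_0 = \tS_x(M)$, and points $a_n \in M \cap U_n$.
  For $w \subseteq \{0,\ldots,n\}$ and $b \in M$, consider the open set
  \[
    V(w,b) = \{p : |\varphi(a_i,b) - \varphi(p,b)| > \eps
    \text{ for all } i \in w\}.
  \]
  To pass from $U_n$ to $U_{n+1}$, go through these sets $w$ in turn.
  Whenever possible, intersect the current open set with one set $V(w,b)$ in
  such a way that it still meets $X$.
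  Thus, if some $V(w,b)$ meets $X \cap U_{n+1}$, then some $V(w,b')$ contains
  $U_{n+1}$.

  Let $U = U_{2N-1}$, $p \in X \cap U$ and $b \in M$.
  Suppose that $p \in V(\{m_0,\ldots,m_{N-1}\},b)$, where
  $m_0 < \cdots < m_{N-1} < m_N = 2N-1$.
  For $0<j<N$ we then have $p \in V(\{m_0,\ldots,m_{j-1}\},b)$, so
  $U_{m_j} \subseteq V(\{m_0,\ldots,m_{j-1}\},b_j)$ for some $b_j \in M$.
  With $b_0$ and $b_N$ arbitrary, $(a_{m_j},b_j)_{j \leq N}$ satisfies
  \eqref{eq:Median}, which is impossible.
  So at least $N$ of the $2N-1$ numbers $\varphi(a_i,b)$ lie within $\eps$ of
  $\varphi(p,b)$, and so does their median.
\end{proof}

The case $X = \{p\}$ shows that $d\varphi$ may be built from medians, in which
case the imaginary sorts of Section~\ref{sec:Local} are those of \cite{BU}.

\end{document}
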